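\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\bs}{\mathrm{BS}}
\newcommand{\m}{\bm{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\act}{\curvearrowright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{On orbit equivalence for HNN extensions of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

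\begin{abstract}
Consider an HNN extension of an amenable group along two proper subgroups of distinct finite indices.
We show that the kernel of its modular homomorphism is orbit equivalent to $F_\infty\times\Z$ if and only if the extension is weakly amenable, and if and only if the extension is orbit equivalent to $\bs(2,3)$.
More generally, a non-amenable countable group acting on a locally finite tree with infinite amenable stabilizers is weakly amenable if and only if it is orbit equivalent to $F_2\times\Z$, $F_\infty\times\Z$ or $\bs(2,3)$.
\end{abstract}

\maketitle

\section{Introduction}

A treeing of a measured equivalence relation plays the role of a basis of a free group \cite{adams}, \cite{gaboriau}.
In particular, an action of a treed relation may be altered on each edge separately.
In this paper we use this freedom to split off an amenable subgroup from a group, up to measure equivalence.

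Let $E$ be a countable group, let $\tau\colon E_-\to E_+$ be an isomorphism between subgroups of finite indices $p=[E:E_-]$ and $q=[E:E_+]$, and let
\begin{equation}\label{eq-hnn}
G=\langle\, E,\, t\mid tat^{-1}=\tau(a)\ \text{for } a\in E_-\,\rangle.
\end{equation}
Then $E$ is \textit{quasi-normal} (or commensurated) in $G$, that is, commensurable with all its conjugates.
Any quasi-normal subgroup $E<G$ defines the modular homomorphism
\[\m\colon G\to\Q_+^*,\qquad \m(g)=\frac{[E:E\cap gEg^{-1}]}{[gEg^{-1}:E\cap gEg^{-1}]}.\]
Kida \cite[Theorem 1.1]{kida} proved that if $E$ is a finitely generated free abelian group, $p,q>1$ and $p\neq q$, then $\ker\m$ is orbit equivalent to $F_\infty\times\Z$.
Here two groups are called \textit{orbit equivalent} if they have orbit equivalent free p.m.p.\ (probability-measure-preserving) actions.

We determine exactly when this conclusion holds for an amenable group $E$.
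Let us call a left-invariant mean $M$ on $E$ \textit{$G$-balanced} if
\[M(A)=\m(g)M(gAg^{-1})\quad\text{for all } g\in G \text{ and } A\subset E\cap g^{-1}Eg.\]
Weak amenability is meant in the sense of Cowling and Haagerup (see Subsection \ref{subsec-wa}).

\begin{thm}\label{thm-main}
Let $G$ be the HNN extension \eqref{eq-hnn}, where $E$ is amenable, $p,q>1$ and $p\neq q$.
Then the following conditions are equivalent:
\begin{enumerate}
\item $\ker\m$ is orbit equivalent to $F_\infty\times\Z$.
\item $G$ is orbit equivalent to $\bs(2,3)=\langle\, a,\, t\mid ta^2t^{-1}=a^3\,\rangle$.
\item $\ker\m$ is weakly amenable.
\item $G$ is weakly amenable.
\item $E$ has a $G$-balanced mean.
\end{enumerate}
They hold if $E$ is abelian, and if $E$ is nilpotent and either torsion-free or finitely generated.
They fail in an example where $E$ is virtually $\Z^3$.
\end{thm}

The subgroups $E_\pm$ are not required to be normal in $E$.
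Nor is the form \eqref{eq-hnn} essential.
By a \textit{completion} of a pair $E<G$ we mean a totally disconnected, locally compact, second countable group $L$, together with a compact open subgroup $K$ and a homomorphism $\rho\colon G\to L$ with dense image such that $E=\rho^{-1}(K)$.
Treeability of $L$ is recalled in Subsection \ref{subsec-quotient}.
If $G$ acts on a locally finite tree and $E$ is a vertex stabilizer, then $E<G$ has a treeable completion, whether or not the action is cocompact (Lemma \ref{lem-tree}).

\begin{thm}\label{thm-general}
Let $G$ be a non-amenable countable group, and let $E<G$ be an infinite amenable quasi-normal subgroup with a treeable completion.
Then the following conditions are equivalent:
\begin{enumerate}
\item $G$ is weakly amenable.
\item $E$ has a $G$-balanced mean.
\item $G$ is orbit equivalent to $F_2\times\Z$, $F_\infty\times\Z$ or $\bs(2,3)$.
\end{enumerate}
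Suppose that they hold.
If $\m$ is trivial, then $G$ is orbit equivalent to $F_2\times\Z$ or $F_\infty\times\Z$.
Otherwise $G$ is orbit equivalent to $\bs(2,3)$, and $\ker\m$ is orbit equivalent to $F_\infty\times\Z$.
\end{thm}

Kida \cite[Section 1]{kida} expected his theorem to extend to the modular kernels of generalized Baumslag-Solitar groups.
Corollary \ref{cor-gbs} confirms this in rank one and gives the exact condition in higher rank.

The closest earlier work, besides \cite{kida}, is due to Gaboriau, Poulin, Tserunyan, Tucker-Drob and Wr\'obel \cite{gpttw}.
They proved that all non-unimodular, non-amenable, treeable locally compact groups are measure equivalent, and deduced the measure equivalence classification of finite graphs of infinite cyclic groups.
We use their theorem to obtain the group $\bs(2,3)$ above.
Their deduction rests on the fact that such a group is virtually a lattice in $\R\rtimes_{\m}L$ (\cite{gj}, \cite{cv}).
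Kida's proof likewise uses a homomorphism from $\ker\m$ to an abelian group which is injective on $E$.
For a general amenable $E$ neither tool is at hand, and we replace them with two results.
The first is that weak amenability of $G$ produces a balanced mean on every amenable quasi-normal subgroup (Theorem \ref{thm-wa}).
For normal subgroups this is Ozawa's theorem \cite[Theorem A]{ozawa}.
The second is that a balanced mean and a treeing produce a measure equivalence between $G$ and $\R\rtimes_{\m}L$ (Theorem \ref{thm-split}).

Section \ref{sec-mean} deals with balanced means.
In Section \ref{sec-lift} we describe the quotient by $E$ of an action of $G$ and lift its treeing.
In Section \ref{sec-tower} we construct towers in the $E$-orbits which are preserved by slightly perturbed lifts.
In Section \ref{sec-split} we stack these towers to obtain the splitting, and then prove Theorems \ref{thm-general} and \ref{thm-main}.

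\section{Quasi-normal subgroups and balanced means}\label{sec-mean}

In this section, $G$ is a countable group and $E<G$ is an amenable quasi-normal subgroup.
We put $E_g=E\cap g^{-1}Eg$, so that $gE_gg^{-1}=E_{g^{-1}}$ and $\m(g)=[E:E_{g^{-1}}]/[E:E_g]$.

\subsection{Preliminaries on means}

Let $\calm$ be the compact convex set of left-invariant means on $E$.
Call a subset of $G$ \textit{bounded} if it is covered by finitely many left cosets of $E$.
By quasi-normality, boundedness is preserved by both left and right translations.
Each $M\in\calm$ extends uniquely to a left $G$-invariant finitely additive measure on the bounded sets, and is determined by its restriction to any finite-index subgroup of $E$.
Since $M(Eg)=M(g^{-1}Eg)=\m(g)$, the formula
\[(gM)(A)=M(Ag)/\m(g)\]
defines an action of $G$ on $\calm$ by affine homeomorphisms.
Testing the equation $g^{-1}M=M$ on subsets of $E_g$, we see that the fixed points are exactly the $G$-balanced means.

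\begin{lem}\label{lem-fixed}
Each of the following conditions implies that $E$ has a $G$-balanced mean:
\begin{enumerate}
\item[(i)] $E$ has an $N$-balanced mean, where $E<N\vartriangleleft G$ and $G/N$ is amenable.
\item[(ii)] $G/C$ is amenable, where $C\vartriangleleft G$ consists of the elements that centralize a finite-index subgroup of $E$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), $G/N$ acts on the nonempty compact convex set of $N$-fixed points in $\calm$.
In case (ii), $C$ acts trivially on $\calm$.
In both cases amenability gives a fixed point.
\end{proof}

\begin{lem}\label{lem-reiter}
The group $E$ has a $G$-balanced mean if and only if there are probability measures $w_n$ on $E$ such that for all $b\in E$ and $g\in G$,
\begin{equation}\label{eq-reiter}
\sum_{a\in E}|w_n(ba)-w_n(a)|\to0,\qquad \sum_{a\in E_g}|\m(g)w_n(gag^{-1})-w_n(a)|\to0.
\end{equation}
In this case, for all $g,h\in G$,
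\begin{equation}\label{eq-two}
\sum_{a\in E\cap g^{-1}Eh}|\m(h)w_n(gah^{-1})-w_n(a)|\to0.
\end{equation}
\end{lem}

\begin{proof}
A weak$^*$ cluster point of $(w_n)$ is a balanced mean.
Conversely, along a net of probability measures converging weak$^*$ to a balanced mean, the differences in \eqref{eq-reiter} tend to $0$ weakly in $\ell^1$.
Taking convex combinations gives convergence in norm.

If the index set in \eqref{eq-two} contains an element $a_0$, then it equals $a_0E_h$.
For $a\in E_h$ we have $ga_0ah^{-1}=b_0hah^{-1}$ with $b_0=ga_0h^{-1}\in E$.
Thus \eqref{eq-two} follows from \eqref{eq-reiter}.
\end{proof}

\subsection{Weak amenability}\label{subsec-wa}

An \textit{approximate identity} is a sequence of finitely supported functions on $G$ converging to $1$ pointwise.
A \textit{factorization} of a function $\varphi$ on $G$ is a pair of bounded maps $\xi,\eta$ from $G$ to a Hilbert space such that $\varphi(y^{-1}x)=\langle\xi(x),\eta(y)\rangle$ for all $x,y\in G$.
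The group $G$ is \textit{weakly amenable} if some approximate identity has factorizations $(\xi_n,\eta_n)$ with $\sup_n\|\xi_n\|_\infty\|\eta_n\|_\infty<\infty$.
This property passes to subgroups and is invariant under measure equivalence \cite[Section 2]{ozawa}.

\begin{thm}\label{thm-wa}
If $G$ is weakly amenable, then $E$ has a $G$-balanced mean.
\end{thm}

We follow Ozawa's idea \cite{ozawa} of applying the parallelogram law to an optimal approximate identity.
To dispense with normality, we replace the supremum norm of a factorization with a supremum over right $E$-invariant means, and we average over double cosets.

For $H<E$ and a finitely supported function $\varphi$, let $[\varphi]_H=\sum_{a\in H}\varphi(a)\lambda_a$.
This is an element of the group von Neumann algebra $\mathcal L(H)$, whose trace norm is denoted by $\|\cdot\|_1$.
If $\varphi(a)=\langle\pi(a)u,v\rangle$ for all $a\in E$, where $\pi$ is a unitary representation of $E$, then
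\begin{equation}\label{eq-coef}
\|[\varphi]_E\|_1\leq\|u\|\|v\|.
\end{equation}
This follows by duality, because $\pi$ is weakly contained in the regular representation.

\begin{lem}\label{lem-optimal}
If $G$ is weakly amenable, then it has an approximate identity $(\varphi_n)$ such that $\sup_n\|[\varphi_n]_E\|_1<\infty$ and
\begin{equation}\label{eq-optimal}
\|[\varphi_n(g\,\cdot\,h)-\varphi_n]_E\|_1\to0\quad\text{for all } g,h\in G.
\end{equation}
\end{lem}

\begin{proof}
Let $\Omega$ be the set of means on $G$ invariant under right translation by $E$.
It is nonempty.
For $\omega\in\Omega$ and bounded maps $\xi,\eta$ from $G$ to a Hilbert space, put
\[\langle\xi,\eta\rangle_\omega=\omega\bigl(x\mapsto\langle\xi(x),\eta(x)\rangle\bigr),\qquad \|\xi\|_*=\sup_{\omega\in\Omega}\|\xi\|_\omega,\qquad \xi^s(x)=\xi(xs).\]
After separation and completion, the operators $\xi\mapsto\xi^a$ form a unitary representation of $E$ for each $\langle\cdot,\cdot\rangle_\omega$.

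Let $h\in G$, and write $EhE=\bigsqcup_{i=1}^rEs_i$ with $s_1=h$.
For $\omega\in\Omega$, the mean $f\mapsto\omega(f^s)$ depends only on $Es$.
As right multiplication by $E$ permutes the cosets $Es_i$, the mean $f\mapsto r^{-1}\sum_i\omega(f^{s_i})$ belongs to $\Omega$.
Hence
\begin{equation}\label{eq-hecke}
\sum_{i=1}^r\|\xi^{s_i}\|_\omega^2\leq r\|\xi\|_*^2.
\end{equation}

Let $\Lambda$ be the infimum of $\liminf_n\|\xi_n\|_*\|\eta_n\|_*$ over all approximate identities and all their factorizations.
It is finite by weak amenability, and $\Lambda\geq1$ because $\varphi(e)=\langle\xi,\eta\rangle_\omega$ for any factorization of $\varphi$.
By a diagonal argument and rescaling, we find an approximate identity $(\varphi_n)$ with factorizations such that $\|\xi_n\|_*^2=\|\eta_n\|_*^2\to\Lambda$.
By \eqref{eq-coef}, the norms $\|[\varphi_n]_E\|_1$ are bounded.

With $h$ and $s_i$ as above, put $s_0=e$ and $\bar\xi_n=(r+1)^{-1}\sum_{i=0}^r\xi_n^{s_i}$.
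The pairs $(\bar\xi_n,\eta_n)$ factorize the approximate identity $(r+1)^{-1}\sum_i\varphi_n(\,\cdot\,s_i)$.
Therefore there are $\omega_n\in\Omega$ with $\liminf_n\|\bar\xi_n\|_{\omega_n}^2\geq\Lambda$.
By \eqref{eq-hecke},
\[\frac1{r+1}\sum_{i=0}^r\|\xi_n^{s_i}-\bar\xi_n\|_{\omega_n}^2\leq\|\xi_n\|_*^2-\|\bar\xi_n\|_{\omega_n}^2\to0.\]
In particular $\|\xi_n^h-\xi_n\|_{\omega_n}\to0$.
For $g,y\in G$ and $a\in E$, we have
\[\varphi_n(gah)-\varphi_n(ga)=\langle\xi_n(yah)-\xi_n(ya),\,\eta_n(yg^{-1})\rangle.\]
Averaging over $y$ shows that this number equals $\langle(\xi_n^h-\xi_n)^a,\eta_n^{g^{-1}}\rangle_{\omega_n}$.
The norms $\|\eta_n^{g^{-1}}\|_{\omega_n}$ are bounded, by \eqref{eq-hecke} for $g^{-1}$.
Hence \eqref{eq-coef} gives
\[\|[\varphi_n(g\,\cdot\,h)-\varphi_n(g\,\cdot\,)]_E\|_1\to0.\]

The same argument applies to $\varphi_n^*(x)=\overline{\varphi_n(x^{-1})}$ with the factorization $(\eta_n,\xi_n)$.
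It gives $\|[\varphi_n^*(\,\cdot\,g^{-1})-\varphi_n^*]_E\|_1\to0$.
The adjoint of this element is $[\varphi_n(g\,\cdot\,)-\varphi_n]_E$, and \eqref{eq-optimal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wa}]
For a tracial von Neumann algebra, the Mazur map $L^1\to L^2$ sends an element with polar decomposition $u|x|$ to $u|x|^{1/2}$.
It is uniformly continuous on bounded sets \cite{ricard}.
It commutes with trace-preserving embeddings and with multiplication by unitaries.

Take $(\varphi_n)$ from Lemma \ref{lem-optimal}.
For $H<E$ of finite index $k$, let $v_n^H\in\ell^2(H)$ be the image of $[\varphi_n]_H$ under the Mazur map.
Conditional expectations contract the trace norm, so \eqref{eq-optimal} also holds with $H$ in place of $E$.
Representatives $t_1=e,t_2,\ldots,t_k$ of $E/H$ give a trace-preserving embedding $\mathcal L(E)\to M_k(\mathbb C)\otimes\mathcal L(H)$, which sends $[\varphi_n]_E$ to the matrix with entries $[\varphi_n(t_i\,\cdot\,t_j^{-1})]_H$.
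Let $P\in M_k(\mathbb C)$ be the projection all of whose entries are $1/k$.
By \eqref{eq-optimal}, the $L^1$-distance from this matrix to $kP\otimes[\varphi_n]_H$ tends to $0$.
The Mazur map sends the latter element to $k^{1/2}P\otimes v_n^H$.
Comparing the $(1,1)$-entries, we obtain
\begin{equation}\label{eq-res}
\bigl\|\,[E:H]^{1/2}\,v_n^E|_H-v_n^H\bigr\|_2\to0.
\end{equation}
For $b\in E$ and $g\in G$, \eqref{eq-optimal} also gives
\begin{equation}\label{eq-conj}
\|v_n^E(b\,\cdot\,)-v_n^E\|_2\to0,\qquad \bigl\|v_n^{E_{g^{-1}}}(g\,\cdot\,g^{-1})-v_n^{E_g}\bigr\|_{\ell^2(E_g)}\to0.
\end{equation}
The numbers $\|v_n^E\|_2^2=\|[\varphi_n]_E\|_1$ are bounded and are at least $|\varphi_n(e)|$, which tends to $1$.
By \eqref{eq-res} for $H=E_g,E_{g^{-1}}$ and by \eqref{eq-conj}, the measures $w_n=|v_n^E|^2/\|v_n^E\|_2^2$ satisfy \eqref{eq-reiter}.
\end{proof}

\section{Quotient relations and lifts of treeings}\label{sec-lift}

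From now on, sets and maps between standard measure spaces are Borel, and null sets are discarded without mention.

\subsection{The quotient relation}\label{subsec-quotient}

Let $(L,K,\rho)$ be a completion of $E<G$.
The formula defining $\m$, applied to $K<L$, gives the modular function of $L$.
Its composition with $\rho$ is $\m$, and we denote it by $\m$ as well.

Given a free p.m.p.\ action $L\act(Y,\nu)$, let $(Z,\zeta)$ be the quotient of $(Y,\nu)$ by $K$, and put
\[\calq=\{\,(Kgy,Ky)\mid g\in L,\ y\in Y\,\},\qquad \m(Kgy,Ky)=\m(g).\]
Then $\calq$ is a countable Borel equivalence relation on $Z$, and is a cross section relation of the action.
The group $L$ is \textit{treeable} if the action can be chosen so that $\calq$ has a treeing, that is, an acyclic Borel graph whose components are the classes (see \cite[Section 1]{gpttw}).
Restrictions and subrelations of treeable relations are treeable \cite[Proposition 3.3]{jkl}.

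\begin{lem}\label{lem-tree}
Suppose that $G$ acts on a countable tree and that each edge stabilizer has finite index in the adjacent vertex stabilizers.
If $E$ is a vertex stabilizer, then $E<G$ has a treeable completion.
\end{lem}

\begin{proof}
Let $V$ be the vertex set and $L$ the closure of the image of $G$ in the automorphism group of the tree.
Each stabilizer $L_v$ is open, and is compact because its orbits in $V$ are finite.
Thus $L$ is a completion.
It acts freely on the conull set $Y\subset[0,1]^V$ of injective functions.
The space $L\backslash(Y\times V)$ is a disjoint union of spaces $L_v\backslash Y$, one of which is $Z$.
Declare the points represented by $(y,v)$ and $(y,v')$ to be equivalent.
By freeness each class is a copy of $V$, and the edges of the tree define a treeing.
The restriction of this relation to $Z$ is $\calq$.
\end{proof}

The next lemma is the counterpart of the computation of the Radon-Nikodym cocycle in \cite[Section 2]{kida}.

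\begin{lem}\label{lem-rn}
If $\psi$ is a partial isomorphism of $\calq$ and $W\subset\dom\psi$, then $\zeta(\psi W)=\int_W\m(\psi z,z)\,d\zeta(z)$.
\end{lem}

\begin{proof}
After partitioning $W$, we may assume that there is $g\in L$ with $\psi(Ky)\subset KgKy$ whenever $Ky\in W$.
Let $A=\{\,y\mid Ky\in W,\ \psi(Ky)=Kgy\,\}$.
Averaging over $K$ gives
\[\nu(A)=\zeta(W)/|K\backslash KgK|,\qquad \nu(gA)=\zeta(\psi W)/|K\backslash Kg^{-1}K|.\]
These are equal, and $|K\backslash Kg^{-1}K|/|K\backslash KgK|=\m(g)$.
\end{proof}

\begin{lem}\label{lem-psi}
If $L$ is treeable, then we can choose the action $L\act Y$, partial isomorphisms $\psi_1,\psi_2,\ldots$ whose graphs partition an oriented treeing of $\calq$, numbers $m_i\in\Q_+^*$, and functions $h_n\colon Z\to\Q_+^*$ of finite range with $h_0=1$, such that
\[\m(\psi_iz,z)=m_i\quad\text{and}\quad h_n(\psi_iz)=m_ih_n(z)\qquad\text{for } z\in\dom\psi_i \text{ and } n\geq i.\]
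\end{lem}

\begin{proof}
Let $B$ be the product of copies of the $2$-adic integers indexed by the primes $\ell$, with the Haar measure.
Let $g\in L$ act on $B$ by adding the $\ell$-adic valuation of $\m(g)$ to the $\ell$-th coordinate.
Replace $Y$ with $Y\times B$.
The group $K$ acts trivially on $B$, and the treeing pulls back.
Put $h_n(b)=\prod_{\ell\leq n}\ell^{\,r_n(b_\ell)}$, where $r_n(b_\ell)\in\{0,\ldots,2^n-1\}$ is the residue modulo $2^n$.
If $b_\ell\notin\Z$ and $v\in\Z$, then $r_n(b_\ell+v)=r_n(b_\ell)+v$ for all large $n$.
Hence for almost every $(z',z)\in\calq$, we have $h_n(z')=\m(z',z)h_n(z)$ for all large $n$.

Orient the treeing and divide it into countably many graphs of partial isomorphisms, on each of which $\m$ is constant and this equation holds from some fixed $n_0$ on.
Give the pieces distinct indices, each at least the corresponding $n_0$, and let $\psi_i$ be empty for unused $i$.
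\end{proof}

\subsection{Lifts}

Until the end of Subsection \ref{subsec-split}, we assume that $E$ is infinite and has a $G$-balanced mean, and that $L$ is treeable.
We fix the objects of Lemma \ref{lem-psi}.

A free p.m.p.\ action $G\act(X,\mu)$ with an equivariant measure-preserving map $X\to Y$ is called \textit{admissible} if the composed map $\theta\colon X\to Z$ is the ergodic decomposition of $E\act X$.
The action on $Y\times[0,1]^G$ is admissible, because $\rho(E)$ is dense in $K$ and $E\act[0,1]^G$ is mixing.
Since $E\backslash G=K\backslash L$, the map $\theta$ induces a bijection from the set of $E$-orbits in $Gx$ onto the $\calq$-class of $\theta(x)$.
Thus $\calq$ is the quotient of $X\rtimes G$ by $X\rtimes E$ in the sense of \cite{fsz} and \cite{kida}.

An \textit{extension} of $X$ is an admissible action $X'$ with an equivariant measure-preserving map $X'\to X$ over $Y$.
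Subsets of $X$, and maps of the form $x\mapsto g(x)x$ with $g(x)\in G$, are pulled back to $X'$ without change of notation.

Let $\psi$ be one of the $\psi_i$.
A \textit{lift} of $\psi$ is an injection $\phi$, defined on a subset of $\theta^{-1}(\dom\psi)$, such that $\phi x\in Gx$ and $\theta(\phi x)=\psi\theta(x)$.
Lifts preserve $\mu$.
Call $D\subset X$ \textit{complete} if it meets almost every $E$-orbit, and put $D_x=D\cap Ex$.
This set is then infinite, by Poincar\'e recurrence.
A \textit{$D$-lift} of $\psi$ is a lift from $D\cap\theta^{-1}(\dom\psi)$ onto $D\cap\theta^{-1}(\ran\psi)$.
It maps $D_x$ onto $D_{\phi x}$.

\begin{lem}\label{lem-compare}
Let $A\subset\theta^{-1}(\dom\psi)$ and $A'\subset\theta^{-1}(\ran\psi)$.
There is a lift of $\psi$ from $A$ onto $A'$ if and only if $\mu(A\cap\theta^{-1}W)=\mu(A'\cap\theta^{-1}\psi W)$ for all $W\subset\dom\psi$.
\end{lem}

\begin{proof}
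Necessity is clear.
Conversely, take a lift from a subset of $A$ into $A'$ which is maximal up to null sets.
The complements $A_1\subset A$ and $A_1'\subset A'$ of its domain and range again satisfy the condition.
Suppose that they are nonnull.
There are $g\in G$ and a nonnull set $A_2\subset A_1$ on which $\theta(gx)=\psi\theta(x)$.
By the condition and admissibility, $gA_2\subset EA_1'$.
Hence $agA_2\cap A_1'$ is nonnull for some $a\in E$, contrary to maximality.
\end{proof}

The balanced mean is used only through the following lemma.

\begin{lem}\label{lem-kernel}
Let $D\subset X$ be complete.
There are Borel families $(u_x^n)_{x\in D}$ of probability measures $u_x^n$ on $D_x$ such that:
\begin{enumerate}
\item[(i)] for every $a\in E$, $\|u_{ax}^n-u_x^n\|_1\to0$ in measure on $D\cap a^{-1}D$;
\item[(ii)] for every $D$-lift $\phi$ of any $\psi_i$, $\|u_{\phi x}^n-\phi_*u_x^n\|_1\to0$ in measure on $\dom\phi$.
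\end{enumerate}
\end{lem}

\begin{proof}
Take $w_n$ from Lemma \ref{lem-reiter}, and define a measure $w_x^n$ on $Ex$ by $w_x^n(ax)=w_n(a)$.
Then $\int w_x^n(A)\,d\mu(x)=\mu(A)$ for all $A\subset X$.
By the mean ergodic theorem, $w_x^n(D)$ converges in measure to the conditional expectation of $1_D$ given $\theta$, which is positive.
Let $u_x^n$ be the normalized restriction of $w_x^n$ to $D_x$, or the point mass at $x$ if that restriction is zero.
Assertion (i) follows from \eqref{eq-two} with $g=e$ and $h=a$.

For (ii), write $\phi x=h(x)x$, so that $\m(h(x))=m_i$.
It suffices to show that
\[\sum_{y\in D_x}|m_iw_{\phi x}^n(\phi y)-w_x^n(y)|\to0\]
in measure, since the factor $m_i$ disappears on normalizing.
If $y=ax$ and $h(y)=g$, then $\phi y=gah(x)^{-1}\phi x$ and $gah(x)^{-1}\in E$.
Hence for every finite $S\subset G$, the sum over those $y$ with $h(y)\in S$ tends to $0$ pointwise by \eqref{eq-two}.
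The sum over the other $y$ has integral at most $(m_i+1)\mu(\{\,y\in\dom\phi\mid h(y)\notin S\,\})$, which is small for large $S$.
\end{proof}

\subsection{Random labels}

The treeing allows us to attach independent labels to the points of an $E$-orbit and to carry them along prescribed lifts.

\begin{lem}\label{lem-label}
Let $D\subset X$ be complete and let $\phi_i$ be a $D$-lift of $\psi_i$ for $1\leq i\leq n$.
There are an extension $X'$ and functions $e_0,e_1,\ldots$ on the inverse image of $D$ such that:
\begin{enumerate}
\item[(i)] conditionally on the image in $X$ of $x\in X'$, the variables $e_t(y)$ with $t\geq0$ and $y\in D_x$ are independent and exponentially distributed with mean $1$;
\item[(ii)] $e_t\circ\phi_i=e_t$ on $\dom\phi_i$ for all $t\geq0$ and $i\leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $I=\{0,1,\ldots\}$.
For each $i\geq1$, we choose a Borel bijection
\[(D\cap\theta^{-1}(\dom\psi_i))\times I\to(D\cap\theta^{-1}(\ran\psi_i))\times I\]
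which covers $\psi_i$ and keeps the first coordinate in its $G$-orbit.
For $i\leq n$, take $\phi_i\times\mathrm{id}$.
For $i>n$, fix an injection $\iota\colon G\times I\to I$ and choose $g(x)\in G$ with $g(x)x\in D$ and $\theta(g(x)x)=\psi_i\theta(x)$.
Then $(x,t)\mapsto(g(x)x,\iota(g(x),t))$ is injective.
There is a similar injection in the opposite direction, and the Schr\"oder-Bernstein construction gives the bijection.

Composing these bijections and their inverses along the path in the treeing from $\theta(x)$ to $\theta(gx)$, we get bijections $\beta(g,x)\colon D_x\times I\to D_{gx}\times I$.
They satisfy the cocycle identity, and are the identity for $g\in E$.
Let $X'$ be the space of pairs $(x,\omega)$ with $\omega\in(0,\infty)^{D_x\times I}$, with the product of exponential distributions on each fiber.
Put
\[g(x,\omega)=(gx,\omega\circ\beta(g,x)^{-1}),\qquad e_t(x,\omega)=\omega(x,t).\]
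This is a free p.m.p.\ action satisfying (i) and (ii).
As an $E$-space over $X$, it is a factor of the product of $X$ with a Bernoulli shift of $E$.
Hence it is admissible.
\end{proof}

\section{Invariant towers}\label{sec-tower}

Let $X$ be admissible, $D\subset X$ complete and $k\colon Z\to\N$ a function.
A \textit{tower} on $D$ of height $k$ is a Borel partition of $D$ into finite linearly ordered sets, called \textit{columns}, such that the column of $x$ is a subset of $D_x$ with $k(\theta(x))$ points.
Its \textit{base} is the set of first points of the columns.
A $D$-lift \textit{preserves} the tower if it maps columns onto columns and respects their orders.

Throughout this section we fix $D$-lifts $\phi_1,\ldots,\phi_n$ of $\psi_1,\ldots,\psi_n$, and a function $l\colon Z\to\N$ of finite range with $l\circ\psi_i=l$ on $\dom\psi_i$ for $i\leq n$.
We also fix a finite set $F\subset E$ and $\ve>0$.

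\subsection{Almost invariant partitions}

We use a known simultaneous coupling of all probability measures on a countable set (see \cite{as}).

\begin{lem}\label{lem-clock}
Let $(e_y)_{y\in I}$ be countably many independent exponential variables with mean $1$.
For a probability measure $u$ on $I$, let $y(u)$ be the point minimizing $e_y/u(y)$.
Then $y(u)$ has law $u$, and $\mathbb P(y(u)\neq y(v))\leq\|u-v\|_1$.
\end{lem}

\begin{proof}
If $u(y),v(y)>0$, then integrating over $e_y$ gives
\[\mathbb P(y(u)=y(v)=y)=\Bigl(\sum_{y'}\max\Bigl\{\frac{u(y')}{u(y)},\frac{v(y')}{v(y)}\Bigr\}\Bigr)^{-1}\geq\frac{\min\{u(y),v(y)\}}{\sum_{y'}\max\{u(y'),v(y')\}}.\]
The case $u=v$ shows that $y(u)$ exists almost surely and has law $u$.
With $d=\|u-v\|_1/2$, summation over $y$ gives $\mathbb P(y(u)=y(v))\geq(1-d)/(1+d)\geq1-2d$.
\end{proof}

This coupling turns the measures of Lemma \ref{lem-kernel} into almost invariant partitions, but gives no control on the sizes of their classes.
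To prescribe the sizes, we use two such partitions, and distribute the classes of the finer one at random into bins inside each class of the coarser one.

\begin{lem}\label{lem-partition}
After passing to an extension, there are an integer $c\geq2$, a Borel partition $P$ of $D$ and a set $B\subset D$ with $\mu(B)<\ve$, such that the class $P(x)$ of $x$ is a subset of $D_x$ with $cl(\theta(x))$ points, and:
\begin{enumerate}
\item[(a)] $Fx\cap D\subset P(x)$ for all $x\in D\setminus B$;
\item[(b)] for $i\leq n$ and $x,y\in\dom\phi_i\setminus B$, we have $P(x)=P(y)$ if and only if $P(\phi_ix)=P(\phi_iy)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the measures $u_x^j$ of Lemma \ref{lem-kernel}, and then pass to the extension of Lemma \ref{lem-label}.
For $x\in D$, let $f_j(x)$ be the point $y\in D_x$ minimizing $e_0(y)/u_x^j(y)$.
For a map $f\colon D\to D$ with $f(x)\in D_x$, let $B(f)$ be the set of $x\in D$ such that either $f(y)\neq f(x)$ for some $y\in Fx\cap D$, or $x\in\dom\phi_i$ and $f(\phi_ix)\neq\phi_if(x)$ for some $i\leq n$.
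Since $e_0\circ\phi_i=e_0$, Lemmas \ref{lem-kernel} and \ref{lem-clock} give $\mu(B(f_j))\to0$.

Let $s_j(x)$ be the size of the fiber of $f_j$ containing $x$.
It is finite, because $\int_D|f_j^{-1}(y)|\,d\mu(y)=\mu(D)$.
We claim that
\begin{equation}\label{eq-size}
s_j\to\infty\quad\text{and}\quad (s_j\circ\phi_i)/s_j\to1\quad\text{in measure.}
\end{equation}
The first assertion holds since $D_x$ is infinite and, for each $a\in E$, the set of $x\in D\cap a^{-1}D$ with $f_j(ax)\neq f_j(x)$ has measure tending to $0$.
For the second, put $A=B(f_j)\cap\dom\phi_i$.
If $x\in\dom\phi_i\setminus A$, then $\phi_i$ maps the fiber containing $x$, with $A$ removed, onto the fiber containing $\phi_ix$, with $\phi_iA$ removed.
The proportion of $A$ in the fiber containing $x$ has integral $\mu(A)$, and the same holds for $\phi_iA$.
This proves \eqref{eq-size}.

Fix $0<\delta<1/3$ and choose $j_0$ with $\mu(B(f_{j_0}))<\delta$.
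Let $f$ be equal to $f_{j_0}$ on $\{s_{j_0}<R\}$ and to the identity elsewhere, where $R\in\N$ is so large that $\mu(B(f))<\delta$.
The fibers of $f$ have at most $R$ points.
Fix an integer $c\geq R/\delta^3$, and put
\[k(x)=cl(\theta(x)),\qquad M_j(x)=\Bigl\lceil\frac{s_j(x)}{(1+3\delta)k(x)}\Bigr\rceil.\]
Let $t_j(x)$ be the number $t\in\{1,\ldots,M_j(x)\}$ minimizing $e_t(f(x))$.
Let $P_j$ be the partition of $D$ into the fibers of $(f_j,t_j)$.
In the next two paragraphs, probabilities are conditional on the image of $x$ in the original space and on $e_0|_{D_x}$.

Let $B_j'$ be the set of $x$ such that $x\in\dom\phi_i$ and $t_j(\phi_ix)\neq t_j(x)$ for some $i\leq n$.
If $x\in\dom\phi_i\setminus B(f)$, then $e_t(f(\phi_ix))=e_t(f(x))$ for all $t$, and hence $t_j(\phi_ix)=t_j(x)$ with probability
\[\min\{M_j(x),M_j(\phi_ix)\}/\max\{M_j(x),M_j(\phi_ix)\}.\]
This tends to $1$ in measure, by \eqref{eq-size} and $k\circ\phi_i=k$.
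Thus $B_j=B(f)\cup B(f_j)\cup B_j'$ has measure less than $\delta$ for large $j$.
By construction, $P_j$ and $B_j$ satisfy (a) and (b).

We next estimate $|P_j(x)|$.
The fiber of $f_j$ containing $x$ is cut by $f$ into pieces of size at most $R$.
The values of $t_j$ on these pieces are independent and uniform in $\{1,\ldots,M_j\}$.
Therefore $|P_j(x)|$ has mean between $s_j/M_j$ and $s_j/M_j+R$, and variance at most $Rs_j/M_j\leq2Rk$.
By \eqref{eq-size}, outside a set of measure tending to $0$, the mean lies between $(1+2\delta)k$ and $(1+4\delta)k$.
There Chebyshev's inequality shows that
\begin{equation}\label{eq-window}
k(x)\leq|P_j(x)|\leq(1+6\delta)k(x)
\end{equation}
fails with probability at most $2Rk/(2\delta k)^2\leq\delta/2$.

Fix $j$ such that $\mu(B_j)<\delta$ and \eqref{eq-window} fails on a set of measure less than $\delta$.
From each class satisfying \eqref{eq-window}, select $k$ points to form a class of $P$.
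The set $U$ of the remaining points of $D$ has measure less than $7\delta$.
Almost every $E$-orbit meets $U$ in an empty or infinite set, so $U$ can also be partitioned into sets of size $k$ within $E$-orbits \cite[Proposition 7.4]{km}.
This completes the definition of $P$.
It agrees with $P_j$ outside $U$, and thus satisfies (a) and (b) with
\[B=B_j\cup U\cup(D\cap F^{-1}U)\cup\bigcup_{i\leq n}\phi_i^{-1}U.\]
We have $\mu(B)<\delta+7\delta(1+|F|+n)$, which is less than $\ve$ for small $\delta$.
\end{proof}

\subsection{Perturbation of lifts}

\begin{prop}\label{prop-tower}
After passing to an extension, there are an integer $c\geq2$, a tower on $D$ of height $cl$, and $D$-lifts $\hat\phi_i$ of $\psi_i$ for $i\leq n$, such that:
\begin{enumerate}
\item each $\hat\phi_i$ preserves the tower and agrees with $\phi_i$ outside a set of measure less than $\ve$;
\item for all $x\in D$ outside a set of measure less than $\ve$, the column of $x$ contains $Fx\cap D$.
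\end{enumerate}
\end{prop}

\begin{proof}
Take $c$, $P$ and $B$ from Lemma \ref{lem-partition}, and fix $i\leq n$.
Let $C\subset\dom\phi_i$ be a class of $P$ not contained in $B$.
By (b), $\phi_i(C\setminus B)$ lies in a single class $C'$, and $C\mapsto C'$ is injective.
Since $|C|=|C'|$, we may extend $\phi_i|_{C\setminus B}$ to a bijection $\hat\phi_i\colon C\to C'$, using a Borel linear order on $X$.

Let $A\subset\dom\phi_i$ and $A'\subset\ran\phi_i$ be the unions of the classes not yet matched.
They satisfy the condition of Lemma \ref{lem-compare}, because both $\phi_i$ and the partially defined $\hat\phi_i$ are lifts.
As $l\circ\psi_i=l$, transversals of $P|_A$ and $P|_{A'}$ also satisfy it.
Match these transversals by a lift, and extend it to bijections between the classes.
We obtain a $D$-lift $\hat\phi_i$ which maps classes onto classes and agrees with $\phi_i$ outside $B$.

Finally apply Lemma \ref{lem-label} to $\hat\phi_1,\ldots,\hat\phi_n$, and order each class of $P$ by the new function $e_0$.
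Each $\hat\phi_i$ respects these orders.
\end{proof}

\section{Splitting of amenable quasi-normal subgroups}\label{sec-split}

\subsection{A general splitting result}\label{subsec-split}

Let $\R\rtimes_{\m}L$ be the group with product $(u,g)(u',g')=(u+\m(g)u',gg')$.
It is unimodular.
Two unimodular, locally compact, second countable groups are \textit{measure equivalent} if they have commuting measure-preserving actions on a nonzero standard measure space, each action being isomorphic to the translation on the product of the group with a finite measure space.
We refer to \cite{kkr} for this equivalence relation and for its extension to non-unimodular groups.

\begin{thm}\label{thm-split}
Let $G$ be a countable group and $E<G$ an infinite amenable quasi-normal subgroup with a $G$-balanced mean.
If $L$ is a treeable completion of $E<G$, then $G$ is measure equivalent to $\R\rtimes_{\m}L$.
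\end{thm}

The proof stacks towers while making summable perturbations, a scheme familiar from the study of automorphisms of hyperfinite relations \cite{ck}.

\begin{proof}
\textit{Step 1: Stacking towers.}
Enumerate $E=\{a_1,a_2,\ldots\}$.
We construct successive extensions $X_n$ of an admissible action $X_0$, and towers $\calt_n$ on $X_n$ with bases $D_n$ and heights $d_n$, where $d_n$ is a constant multiple of $h_n$.
Each column of $\calt_{n+1}$ will be a concatenation of at least two columns of $\calt_n$.
For $i\leq n$, the tower $\calt_n$ then induces a tower $\calt_n|_{D_i}$ on $D_i$, whose height $d_n/d_i$ is $\psi_i$-invariant by Lemma \ref{lem-psi}.
We also construct $D_i$-lifts $\phi_{i,n}$ of $\psi_i$, for $1\leq i\leq n$, such that:
\begin{enumerate}
\item $\phi_{i,n}$ preserves $\calt_n|_{D_i}$;
\item $\phi_{i,n+1}=\phi_{i,n}$ outside a set of measure at most $2^{-n}$;
\item outside a set of measure at most $2^{1-n}$, the points $x,a_1x,\ldots,a_nx$ lie in one column of $\calt_{n+1}$.
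\end{enumerate}

Let $\calt_0$ consist of singletons, and suppose that stage $n$ is complete.
For $i\leq n$, restriction to $D_n$ is a bijection from the $D_i$-lifts of $\psi_i$ preserving $\calt_n|_{D_i}$ onto the $D_n$-lifts of $\psi_i$.
Let $r(x)\in D_n$ be the first point of the column of $x$.
Choose a finite set $F\subset E$ such that $r(a_jx)\in Fr(x)$ for all $j\leq n$, outside a set of measure at most $2^{-n}$.
Let $l$ be an integer-valued constant multiple of $h_{n+1}/h_n$.
It is $\psi_i$-invariant for $i\leq n$.

Apply Proposition \ref{prop-tower} to $D_n$, the lifts $\phi_{i,n}|_{D_n}$, $l$, $F$ and $\ve=2^{-n}/\max d_n$.
Let $X_{n+1}$ be the resulting extension.
Concatenate the columns of $\calt_n$ according to the new tower on $D_n$.
This gives $\calt_{n+1}$, of height $d_{n+1}=cld_n$.
Let $\phi_{i,n+1}$ be the $D_i$-lift that extends $\hat\phi_i$ and preserves $\calt_n|_{D_i}$.
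It also preserves $\calt_{n+1}|_{D_i}$.
Since $\mu(r^{-1}A)\leq(\max d_n)\mu(A)$ for $A\subset D_n$, conditions (2) and (3) hold.

It remains to choose $\phi_{n+1,n+1}$.
Put $i=n+1$.
For $W\subset\dom\psi_i$, Lemma \ref{lem-rn} and the equation $d_i\circ\psi_i=m_id_i$ give
\[\mu(D_i\cap\theta^{-1}\psi_iW)=\int_{\psi_iW}\frac{d\zeta}{d_i}=\int_W\frac{d\zeta}{d_i}=\mu(D_i\cap\theta^{-1}W).\]
By Lemma \ref{lem-compare}, $\psi_i$ has a $D_i$-lift, and we take it as $\phi_{i,i}$.

\medskip

\textit{Step 2: The limit.}
Let $(X,\mu)$ be the inverse limit of the $G$-spaces $X_n$.
By (3), the columns containing $x$ increase to $Ex$.
Each is an interval of the next, and the sets of first and of last points of $\calt_n$ have measure at most $2^{-n}$.
Hence almost every $E$-orbit is ordered like $\Z$.
Let $T$ be the successor map.
Its orbits are the $E$-orbits, and $D_i$ meets each of them in an arithmetic progression of step $d_i$.

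By (2) and the Borel-Cantelli lemma, $\phi_{i,n}x$ is eventually constant in $n$ for almost every $x\in D_i\cap\theta^{-1}(\dom\psi_i)$.
Denote its final value by $\phi_ix$, and put $d=d_i(\theta(x))$.
For large $n$, the points $x$ and $T^dx$ are consecutive in a column of $\calt_n|_{D_i}$.
Thus (1) gives
\begin{equation}\label{eq-bs}
\phi_i(T^dx)=T^{m_id}(\phi_ix).
\end{equation}

\medskip

\textit{Step 3: The coupling.}
Using $T$, regard each $E$-orbit as the set of integer points of a real affine line.
By \eqref{eq-bs}, $\phi_i$ extends to an affine map of slope $m_i$ from the line of $Ex$ to the line of $E\phi_ix$.
For $g\in G$ and $x\in X$, compose these maps and their inverses along the path in the treeing from $\theta(x)$ to $\theta(gx)$.
The result is an affine map of slope $\m(g)$ from the line of $Ex$ to the line of $Egx$.
With $x$ and $gx$ as origins, write it as $u\mapsto\m(g)u+b(g,x)$.
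Since the treeing has no cycles,
\[\sigma(g,x)=(b(g,x),\rho(g))\in\R\rtimes_{\m}L\]
is a cocycle.
If $a\in E$ and $ax=T^jx$, then $b(a,x)=-j$.
Therefore $b(\cdot,x)\colon E\to\Z$ is a bijection.

Let $G$ act on $X\times(\R\rtimes_{\m}L)$ by $g(x,s)=(gx,\sigma(g,x)s)$, and let $\R\rtimes_{\m}L$ act by right translation on the second coordinate.
These actions commute and preserve the product of $\mu$ with the Haar measure.
Every point can be moved into $X\times\R\times K$ by an element of $G$, unique up to left multiplication by $E$.
A unique element of $E$ then moves it into $X\times[0,1)\times K$.
This set is thus a fundamental domain for $G$, and it has finite measure.
\end{proof}

\begin{rem}
Treeability cannot be omitted.
If $G$ has property (T) and $E\simeq\Z$ is central, then every invariant mean on $E$ is balanced, but $G$ is not measure equivalent to $\R\times(G/E)$, which fails property (T).
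\end{rem}

\subsection{Applications}

We use the following classification \cite[Theorem 1.6 and Corollary 1.8]{gpttw}.
Its unimodular case goes back to Gaboriau \cite{gaboriau} and Hjorth \cite{hjorth}.

\begin{thm}[\cite{gpttw}]\label{thm-gpttw}
Among non-amenable, treeable, locally compact, second countable groups, each unimodular one is measure equivalent to $F_2$ or $F_\infty$, and all the non-unimodular ones are measure equivalent to each other.
\end{thm}

The next reduction is also taken from \cite{gpttw}.
We include a proof in our setting.

\begin{lem}\label{lem-semidirect}
If two non-unimodular completions $L_1$, $L_2$ are measure equivalent, then so are $\R\rtimes_{\m}L_1$ and $\R\rtimes_{\m}L_2$.
\end{lem}

\begin{proof}
By \cite[Theorem A]{kkr}, measure equivalence amounts to the existence of free ergodic p.m.p.\ actions with stably isomorphic cross section relations, and for non-discrete groups to the existence of orbit equivalent such actions.
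We thus have actions $L_i\act Y_i$ whose relations $(\calq_i,Z_i,\zeta_i)$ are ergodic and stably isomorphic.
By Poincar\'e recurrence, no function $Y_i\to\R_+^*$ is equivariant with respect to $\m$.
Hence $\calq_i$ is of type III by Lemma \ref{lem-rn}, and there is an isomorphism $\alpha\colon Z_1\to Z_2$ of the relations.
Its Jacobian $f$ satisfies $\m(\alpha z',\alpha z)=f(z')\m(z',z)/f(z)$.

Take a free mixing p.m.p.\ action $\R\rtimes\R_+^*\act Y_0$.
Then $\R\rtimes_{\m}L_i$ acts freely and ergodically on $Y_i\times Y_0$.
Its orbit relation is the pull-back of the relation on $Z_i\times Y_0$ that relates $(z,y)$ to $(z',(u,\m(z',z))y)$ for all $(z',z)\in\calq_i$ and $u\in\R$.
The map $(z,y)\mapsto(\alpha z,(0,f(z))y)$ is an isomorphism between these two relations.
Moreover $Y_i\simeq K_i\times Z_i$, where the compact open subgroups $K_i$ are infinite and hence isomorphic as probability spaces.
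Thus the two actions are orbit equivalent.
\end{proof}

\begin{lem}\label{lem-oe}
Let $H$ be $F_2\times\Z$, $F_\infty\times\Z$ or $\bs(2,3)$.
Every countable group $G$ measure equivalent to $H$ is orbit equivalent to $H$.
\end{lem}

\begin{proof}
The group $H$ has a free ergodic p.m.p.\ action whose orbit relation $\calr_0$ is isomorphic to its product with the ergodic hyperfinite relation of type $\mathrm{II}_1$.
This is clear for the first two groups, and is proved in \cite{kida-stab} for the third.
Every amplification $\calr_0^s$ is then isomorphic to $\calr_0$.
By \cite{furman}, $H$ has a free ergodic p.m.p.\ action with orbit relation $\calr_1$ such that some $\calr_1^s$ comes from a free action of $G$.
Let $\calr$ be the orbit relation of an ergodic joining of the two actions of $H$.
Then $\calr^s$ is a class-bijective extension of both $\calr_0^s$ and $\calr_1^s$.
Free actions generating a relation lift to its class-bijective extensions, so $\calr^s$ comes from free actions of both $H$ and $G$.
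\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
The three groups in (3) are weakly amenable (see \cite{cv} for $\bs(2,3)$), so (3) implies (1).
By Theorem \ref{thm-wa}, (1) implies (2).

Assume (2), and let $L$ be a treeable completion.
It is non-amenable, since otherwise $G/E=L/K$ would have a $G$-invariant mean and $G$ would be amenable.
By Theorem \ref{thm-split}, $G$ is measure equivalent to $\R\rtimes_{\m}L$.
If $\m$ is trivial, then this group is $\R\times L$, which is measure equivalent to $F_2\times\Z$ or $F_\infty\times\Z$ by Theorem \ref{thm-gpttw}.
If $\m$ is nontrivial, apply Theorem \ref{thm-split} also to $\langle a\rangle<\bs(2,3)$.
This is allowed by Lemmas \ref{lem-fixed} (ii) and \ref{lem-tree}.
Theorem \ref{thm-gpttw} and Lemma \ref{lem-semidirect} then show that $G$ is measure equivalent to $\bs(2,3)$.
In both cases Lemma \ref{lem-oe} gives orbit equivalence.

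It remains to treat $N=\ker\m$ when $\m$ is nontrivial.
The kernel $L_0$ of $\m$ in $L$ is open, unimodular and non-amenable, and is a completion of $E<N$.
It is treeable because it defines a subrelation of $\calq$.
A $G$-balanced mean is $N$-balanced, so $N$ is measure equivalent to $\R\times L_0$.
If $L_0$ were measure equivalent to $F_2$, then its first $L^2$-Betti number would be positive and finite, being proportional to that of any ergodic cross section relation \cite{kpv}.
This number is inversely proportional to the Haar measure.
But conjugation by an element of $L\setminus L_0$ is an automorphism of $L_0$ which rescales the Haar measure nontrivially, a contradiction.
Hence $L_0$ is measure equivalent to $F_\infty$, and $N$ is orbit equivalent to $F_\infty\times\Z$ by Lemma \ref{lem-oe}.
\end{proof}

Let $G$ be the fundamental group of a finite graph of groups whose vertex and edge groups are isomorphic to $\Z^d$ with $d\geq1$.
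Conjugation on finite-index subgroups of a vertex group defines a homomorphism $G\to\mathit{GL}_d(\R)$.
By Cornulier and Valette \cite[Theorem 1.6]{cv}, $G$ is weakly amenable if and only if the closure of its image is amenable.
Combining this with Theorems \ref{thm-general} and \ref{thm-wa} and Lemma \ref{lem-fixed} (i), we obtain:

\begin{cor}\label{cor-gbs}
Suppose that this group $G$ is non-amenable and that $\m$ is nontrivial.
Then $\ker\m$ is orbit equivalent to $F_\infty\times\Z$ if and only if the image of $G$ in $\mathit{GL}_d(\R)$ has amenable closure.
This always holds when $d=1$.
\end{cor}

\begin{ex}\label{ex-fail}
Let $s\in\mathit{SL}_2(\Z)$ be the rotation of order $4$, and let $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
Put
\[E=(\Z^2\rtimes\langle s\rangle)\times\Z,\quad E_-=\Z^2\times\Z,\quad E_+=\Z^2\times2\Z,\quad \tau(v,n)=(uv,2n).\]
Then $E_\pm$ are normal in $E$, with $p=4$ and $q=8$.
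In the HNN extension $G$, the subgroup $\Z^2$ is normal, and $G$ acts on it through $\langle s,u\rangle=\mathit{SL}_2(\Z)$.
Lifting a free subgroup of finite index in $\mathit{SL}_2(\Z)$ to $G$, we see that $G$ contains a finite-index subgroup of $\Z^2\rtimes\mathit{SL}_2(\Z)$.
By Haagerup's theorem (see \cite{ozawa}), $G$ is not weakly amenable.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The group $E$ is infinite since $p\neq q$, and $G$ is non-amenable since $p,q>1$.
We have $\m(t)=q/p\neq1$, so $N=\ker\m$ is the normal closure of $E$ and $G/N\simeq\Z$.
Lemma \ref{lem-tree} applies to the Bass-Serre tree.
By Theorem \ref{thm-general}, conditions (2), (4) and (5) are equivalent and imply (1).
Condition (1) implies (3) by invariance of weak amenability.
Condition (3) implies (5) by Theorem \ref{thm-wa} and Lemma \ref{lem-fixed} (i).

Let $C$ be as in Lemma \ref{lem-fixed} (ii).
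If $E$ is abelian, then $C$ contains $E$ and hence $N$, so (5) holds.
Suppose that $E$ is nilpotent and either torsion-free or finitely generated.
Let $\hat E$ be the rational Malcev completion of $E$ modulo its torsion subgroup.
An isomorphism between finite-index subgroups of $E$ induces an automorphism of $\hat E$, so conjugation gives a homomorphism $G\to\mathrm{Aut}(\hat E)$.
Its kernel is $C$, because a finite-index subgroup of $E$ embeds in $\hat E$.
It sends $E$, and hence $N$, into the nilpotent normal subgroup of inner automorphisms.
Thus $G/C$ is solvable and (5) holds.
The last assertion of the theorem is Example \ref{ex-fail}.
\end{proof}

\begin{rem}
Amenability of $E$ cannot be omitted from Theorem \ref{thm-main}.
A surjection $F_2\to\bs(2,3)$ expresses $F_2$ in the form \eqref{eq-hnn} with $p=2$ and $q=3$.
Then $\ker\m\simeq F_\infty$ is weakly amenable, but is not orbit equivalent to $F_\infty\times\Z$ because their costs differ \cite{gaboriau}.
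\end{rem}

\end{document}
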